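# Gradient bounds independent of the diffusion coefficient for thin film epitaxy with slope selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the thin film equation with slope selection in dimensions $d\le 8$ we prove
$$\|\nabla h(t)\|_\infty\le C\max\{1,\|\nabla h_0\|_\infty\}$$
for all times and all diffusion coefficients, with an absolute constant $C$. In these dimensions this proves the coefficient-independent gradient bound conjectured by Li, Qiao and Tang. On the torus, every $L^2$ datum generates a global smooth solution satisfying $\|\nabla h(t)\|_\infty\le C(1+t^{-1/2})$. Both bounds are sharp up to the constant.

## 1. Introduction

We study
$$\partial_t h+\nu\Delta^2h=\operatorname{div}\big((|\nabla h|^2-1)\nabla h\big),\qquad \nu>0, \tag{1.1}$$
on $\mathbb R^d$ or $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. It is the $L^2$ gradient flow of
$$E(h)=\int \tfrac14(|\nabla h|^2-1)^2+\tfrac\nu2|\Delta h|^2 .$$

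### Previous results

*Well-posedness.* Li and Liu [11] proved global well-posedness for $H^2$ data when $d\le3$. Li, Qiao and Tang [12] proved local well-posedness in $H^{d/2}(\mathbb T^d)$ for all $d$, and global well-posedness for $d\le 3$. Fan and Zhou [8] treated the energy-critical dimension $d=4$. For cubic nonlinearities, Li and Melcher [14] extended the local and small-data theory to VMO and BMO. Their paper also reviews the conditional regularity results for $d\ge5$. I know of no large-data regularity theorem for $6\le d\le 8$.

*Gradient bounds.* For bounded initial energy, small $\nu$ and $t\gtrsim1$, the bounds on $\|\nabla h(t)\|_\infty$ in [12] have order
$$\nu^{-1/6}\ \ (d=1),\qquad \nu^{-1/2}|\log\nu|\ \ (d=2),\qquad \nu^{-3/2}\ \ (d=3).$$
Li, Wang and Yang [13] improved the two-dimensional bound. To my knowledge, all existing bounds for general data degenerate as $\nu\to0$. The uniform bounds in [12] are one-dimensional, and concern either data of energy $O(\sqrt\nu)$ or the limit $t\to\infty$.

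Conjecture 2 of [12] asks for a bound independent of $\nu$. It is stated in two forms, the second being suggested there as the better formulation:
$$\|\nabla h(t)\|_\infty\le\max\{\|\nabla h_0\|_\infty,\alpha_d\}, \tag{1.2}$$
$$\|\nabla h(t)\|_\infty\le F(\|\nabla h_0\|_\infty,d). \tag{1.3}$$

When $d=1$, the slope $h_x$ solves the Cahn–Hilliard equation with the quartic potential. For Cahn–Hilliard, Caffarelli and Muler [2] proved an $L^\infty$ bound for potentials of quadratic growth. For faster-growing potentials, Pennant and Zelik [15] obtained uniformly local bounds on $\mathbb R^3$ that grow polynomially in time.

### New results

**Theorem 1.** There is an absolute constant $C$ such that the following holds for $1\le d\le8$ and every $\nu>0$.

**(a)** For every Lipschitz function $h_0$ on $\mathbb R^d$, the mild solution of (1.1) is global, is smooth for $t>0$, and satisfies
$$\sup_{t\ge0}\|\nabla h(t)\|_\infty\le C\max\{1,\|\nabla h_0\|_\infty\}.$$

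**(b)** For every $h_0\in L^2(\mathbb T^d)$ there is a unique solution in $C([0,\infty);L^2)\cap C^\infty(\mathbb T^d\times(0,\infty))$. It satisfies
$$\|\nabla h(t)\|_\infty\le C\big(1+\min\{\|\nabla h_0\|_\infty,\ t^{-1/2}\}\big),\qquad t>0.$$

Part (a) proves (1.3) for $d\le8$, with linear $F$. It also shows that every $L^\infty$ datum for the quartic Cahn–Hilliard equation on $\mathbb R$ gives a solution bounded uniformly in $t$ and $\nu$.

Part (b) extends the global theory of [12] from $H^{d/2}$ to $L^2$, and from $d\le3$ to $d\le8$. This includes four energy-supercritical dimensions. For $t\ge1$ the bound depends on neither $\nu$ nor the datum.

In Section 7 we show that these bounds are sharp and that (1.2) is false in every dimension.

Theorem 1 follows from a local estimate. Put $A_\kappa(p)=(|p|^2-\kappa)p$ and consider
$$\partial_th+\nu\Delta^2h=\operatorname{div}A_\kappa(\nabla h). \tag{$E_{\kappa,\nu}$}$$

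**Theorem 2.** Let $d\le8$, $0\le\kappa\le1$ and $0<\nu\le1$. If $h$ is a smooth solution of $(E_{\kappa,\nu})$ on $Q_1=B_1\times(-1,0]$ and $\iint_{Q_1}h^4\le N$, then $|\nabla h(0,0)|\le C(N)$.

The constants come from compactness and are not explicit. I do not settle the case $d\ge9$.

### Method

Section 3 proves, in every dimension, an averaged Lipschitz bound down to the scale $\sqrt\nu$. It adapts the compactness method of Avellaneda–Lin [1], the linearisation at infinity of Chipot–Evans [4], and the excess-decay argument of Evans [7]. The comparison equation is the parabolic $4$-Laplace equation, and we use the alternative between small and nondegenerate slopes familiar from its theory [5, 6].

Applying this bound at every slope level gives a scale-invariant BMO bound below the scale $\sqrt\nu$. A Liouville theorem for ancient BMO solutions (Section 4) then rules out concentration of the gradient. Only the Liouville theorem requires $d\le8$.

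## 2. Preliminaries

For $z=(x_0,t_0)$ let
$$Q_r(z)=B_r(x_0)\times(t_0-r^2,t_0],\qquad P_r(z)=B_r(x_0)\times(t_0-r^4,t_0].$$
We omit $z$ when $z=0$. Write $\operatorname{avg}_D$ for the average over $D$, and set
$$\omega(h;D)=\inf_{c\in\mathbb R}\big(\operatorname{avg}_D|h-c|^4\big)^{1/4}.$$
Solutions of $(E_{\kappa,\nu})$ on cylinders are understood to be smooth. Affine functions depend on $x$ only.

If $h$ solves $(E_{\kappa,\nu})$, then
$$\tilde h(x,t)=\frac{h(x_0+rx,\ t_0+r^2t/\lambda^2)-c}{\lambda r}\quad\text{solves }(E_{\kappa/\lambda^2,\ \nu/(\lambda r)^2}), \tag{2.1}$$
and $\nabla\tilde h=\nabla h/\lambda$ at corresponding points.

Besides textbook estimates, we use three published results.

**(T1) Gradient regularity** ([6]; [5, Chapters VIII and IX]). Let $v$ be a weak solution of $v_t=\operatorname{div}(|\nabla v|^2\nabla v)$ in $Q_{1/2}$ with $\|v\|_{L^4}+\|\nabla v\|_{L^4}\le N$. Then $\nabla v$ is bounded and Hölder continuous on $Q_{1/4}$, with bounds and exponent depending only on $d$ and $N$.

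**(T2) Compactness** ([16, Corollary 4]). Let $B$ be a ball, $I$ a bounded interval, $q\in\{2,4\}$ and $k\ge1$. A sequence bounded in $L^q(I;W^{1,q}(B))$, with time derivatives bounded in $L^1(I;H^{-k}(B))$, is precompact in $L^q(B\times I)$.

**(T3) The Fefferman–Phong inequality** ([9, 3]). If $V\ge0$ on $\mathbb R^8$ and $\int_{B_R(x)}V^2\le N^2R^4$ for all $x$ and $R$, then $\int Vg^2\le CN\int|\nabla g|^2$ for all $g\in C_c^\infty(\mathbb R^8)$.

A *cutoff* for cylinders $D'\subset D$ is a smooth function $0\le\zeta\le1$ that equals $1$ on $D'$ and vanishes near the bottom and sides of $D$. Let $B$ be the base of $D$. At each time, for smooth $g$ and any $\varepsilon>0$,
$$\int\zeta^2|\nabla g|^2\le\varepsilon\int\zeta^4|\nabla^2g|^2+C_{\varepsilon,\zeta}\int_Bg^2, \tag{2.2}$$
$$\int\zeta^4g\,\Delta^2g\ge\frac12\int\zeta^4|\nabla^2g|^2-C_\zeta\int_Bg^2. \tag{2.3}$$
Indeed, integration by parts gives $\int\zeta^2|\nabla g|^2\le2\int\zeta^2|g||\Delta g|+4\int|\nabla\zeta|^2g^2$, which implies (2.2). For (2.3), write the left side as $\int\nabla^2g:\nabla^2(\zeta^4g)$, and use (2.2) together with
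$$|\nabla^2(\zeta^4g)-\zeta^4\nabla^2g|\le C\zeta^3|\nabla g|+C\zeta^2|g|.$$

**Lemma 3.** Let $h$ solve $(E_{\kappa,\nu})$ on $Q_1$, with $\kappa,\nu\le1$.

(a) We have
$$\sup_{-1/4<t\le0}\int_{B_{1/2}}h^2+\iint_{Q_{1/2}}\big(|\nabla h|^4+\nu|\nabla^2h|^2\big)\le C\Big(1+\iint_{Q_1}h^4\Big).$$

(b) Suppose $\kappa\le1/128$. Let $\ell$ be affine with $\frac14\le|\nabla\ell|\le M$, and put $g=h-\ell$. Then
$$\sup_{-1/4<t\le0}\int_{B_{1/2}}g^2+\iint_{Q_{1/2}}\big(|\nabla g|^2+|\nabla g|^4\big)\le C_M\iint_{Q_1}(g^2+g^4).$$

*Proof.* Let $\zeta$ be a cutoff for $Q_{1/2}\subset Q_1$. For (a), test the equation with $\zeta^4h$. Use (2.3), Young's inequality, and the bounds $A_\kappa(p)\cdot p\ge\frac12|p|^4-\frac12$ and $|A_\kappa(p)|\le|p|^3+1$.

For (b), put $p=\nabla\ell$ and $\tilde A(\xi)=A_\kappa(p+\xi)-A_\kappa(p)$. Then $g_t+\nu\Delta^2g=\operatorname{div}\tilde A(\nabla g)$. The identity
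$$(A_0(q)-A_0(p))\cdot(q-p)=\tfrac12(|q|^2+|p|^2)|q-p|^2+\tfrac12(|q|^2-|p|^2)^2 \tag{2.4}$$
gives
$$\tilde A(\xi)\cdot\xi\ge\big(\tfrac14|p|^2-\kappa\big)|\xi|^2+\tfrac18|\xi|^4\ge\tfrac1{128}\big(|\xi|^2+|\xi|^4\big).$$
Also $|\tilde A(\xi)|\le C_M(|\xi|+|\xi|^3)$. Test with $\zeta^4g$ and argue as in (a). ∎

**Lemma 4.** Let $U$ solve $(E_{\kappa,1})$ on $P_1$, with $\kappa\le1$ and $|\nabla U|\le N$. Then every space-time derivative of $U$ of positive order is bounded on $P_{1/2}$ in terms of $d$, $N$ and the order.

*Proof.* Testing against a fixed spatial bump function bounds the time derivative of a weighted mean of $U$. After subtracting a constant, we therefore have $|U|\le C$ on $P_1$.

For any cutoff $\zeta$,
$$(\partial_t+\Delta^2)(\zeta U)=\sum_{|\alpha|\le2}\partial_x^\alpha F_\alpha,$$
where each $F_\alpha$ is a polynomial in $U,\nabla U$ with smooth coefficients supported in $\operatorname{supp}\zeta$. In the Hölder–Zygmund spaces $\mathcal C^s$,
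$$\|e^{-t\Delta^2}\partial^\alpha F\|_{\mathcal C^{s+3/2}}\le Ct^{-7/8}\|F\|_{\mathcal C^s}\qquad(0<t\le1,\ |\alpha|\le2).$$
Starting from $L^\infty\subset\mathcal C^0$, Duhamel's formula thus gains half a spatial derivative for $\nabla U$ on a smaller cylinder. Iterate, and recover time derivatives from the equation. ∎

## 3. A Lipschitz bound down to the scale $\sqrt\nu$

In this section $d$ is arbitrary. For affine $\ell$ define the excess
$$\mathcal E(r,\ell)=\operatorname{avg}_{Q_r}\left(\frac{|h-\ell|^2}{r^2}+\frac{|h-\ell|^4}{r^4}\right).$$

**Lemma 5.** There is $M_0=M_0(d)\ge1$ with the following property. For every $\varepsilon>0$ there are $\sigma\in(0,\frac14)$ and $\delta\in(0,1)$ such that, if $h$ solves $(E_{\kappa,\nu})$ on $Q_1$ with $\kappa,\nu\le\delta$ and $\omega(h;Q_1)\le1$, then some affine $\ell$ satisfies
$$|\nabla\ell|\le M_0,\qquad\mathcal E(\sigma,\ell)\le\varepsilon.$$

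*Proof.* Consider solutions $h_n$ with $\kappa_n,\nu_n\to0$ and, after subtracting constants, $\operatorname{avg}_{Q_1}h_n^4\le1$. By Lemma 3(a), the equation and (T2), a subsequence satisfies, on $Q_{1/2}$,
$$h_n\to v\ \text{ in }L^4,\qquad\nabla h_n\rightharpoonup\nabla v\ \text{ in }L^4,\qquad A_0(\nabla h_n)\rightharpoonup\chi\ \text{ in }L^{4/3}.$$
Moreover $v_t=\operatorname{div}\chi$.

We first identify $\chi$. Let $\phi=\zeta^4$, where $0\le\zeta\le1$ is smooth and compactly supported in the interior of $Q_{1/2}$. Testing the equation for $h_n$ with $\phi h_n$ and using (2.3) gives
$$J:=\limsup_n\iint\phi|\nabla h_n|^4\le\frac12\iint v^2\phi_t-\iint v\,\chi\cdot\nabla\phi=\iint\phi\,\chi\cdot\nabla v.$$
The last equality follows by testing $v_t=\operatorname{div}\chi$ with $\phi v$, which is justified by mollification. By Hölder's inequality,
$$\iint\phi\,\chi\cdot\nabla v=\lim_n\iint\phi\,A_0(\nabla h_n)\cdot\nabla v\le J^{3/4}\Big(\iint\phi|\nabla v|^4\Big)^{1/4}.$$
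Hence $J\le\iint\phi|\nabla v|^4$, and uniform convexity gives $\zeta\nabla h_n\to\zeta\nabla v$ in $L^4$. Thus $\chi=A_0(\nabla v)$.

By (T1), $p=\nabla v(0,0)$ satisfies $|p|\le M_0$, and $|\nabla v-p|\le C\sigma^\alpha$ on $Q_\sigma$ for $\sigma<\frac14$. Here $M_0$, $C$ and $\alpha>0$ depend only on $d$. Let $\eta_\sigma$ be a standard mollifier supported in $B_\sigma$, and put $m(t)=\int(v-p\cdot x)\eta_\sigma\,dx$. For $-\sigma^2<t<0$,
$$|m'(t)|=\Big|\int\big(A_0(\nabla v)-A_0(p)\big)\cdot\nabla\eta_\sigma\Big|\le C\sigma^{\alpha-1}.$$
So $\ell=m(0)+p\cdot x$ satisfies $|v-\ell|\le C_1\sigma^{1+\alpha}$ on $Q_\sigma$, with $C_1=C_1(d)$.

Choose $\sigma$, independently of the sequence, so that $(C_1\sigma^\alpha)^2+(C_1\sigma^\alpha)^4<\varepsilon$. If no $\delta$ worked, we could take the $h_n$ to be counterexamples. Their strong $L^4$ convergence to $v$ would give a contradiction. ∎

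**Lemma 6.** For each $M\ge1$ there are $\theta\in(0,\frac14)$, $\varepsilon_0>0$ and $C_*\ge1$ with the following property. Let $h$ solve $(E_{\kappa,\nu})$ on $Q_1$, and suppose
$$\kappa,\nu\le\varepsilon_0,\qquad\tfrac14\le|\nabla\ell|\le M,\qquad\mathcal E(1,\ell)\le\varepsilon_0.$$
Then some affine $\ell'$ satisfies
$$\mathcal E(\theta,\ell')\le\tfrac14\mathcal E(1,\ell),\qquad|\nabla\ell'-\nabla\ell|\le C_*\mathcal E(1,\ell)^{1/2}.$$

*Proof.* The matrices $DA_0(p)=|p|^2I+2p\otimes p$ are uniformly elliptic for $\frac14\le|p|\le M$. Suppose
$$w_t=\operatorname{div}(DA_0(p)\nabla w)\ \text{ in }Q_{1/2},\qquad\iint_{Q_{1/2}}w^2\le|Q_1|. \tag{3.1}$$
Put $m(x)=w(0,0)+\nabla w(0,0)\cdot x$. Interior estimates for constant-coefficient equations give $C_*=C_*(d,M)\ge1$ such that $|\nabla m|\le C_*$ and $|w-m|\le C_*\theta^2$ on $Q_\theta$ for all $\theta\le\frac14$. Fix $\theta=1/(8C_*)$.

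Suppose the lemma fails with these constants. Then there are counterexamples $h_n,\ell_n$ with
$$\kappa_n,\nu_n\to0,\qquad p_n=\nabla\ell_n\to p,\qquad 0<e_n:=\mathcal E(1,\ell_n)^{1/2}\to0.$$
By Lemma 3(b), $w_n=(h_n-\ell_n)/e_n$ satisfies
$$\sup_{-1/4<t\le 0}\int_{B_{1/2}}w_n^2+\iint_{Q_{1/2}}\big(|\nabla w_n|^2+e_n^2|\nabla w_n|^4\big)\le C. \tag{3.2}$$
Its equation is
$$\partial_tw_n+\nu_n\Delta^2w_n=\operatorname{div}\big(DA_{\kappa_n}(p_n)\nabla w_n+G_n\big),\qquad|G_n|\le C\big(e_n|\nabla w_n|^2+e_n^2|\nabla w_n|^3\big).$$
By (3.2) and Cauchy–Schwarz, $\|G_n\|_{L^1(Q_{1/2})}\le Ce_n$. By (T2), a subsequence of $w_n$ converges in $L^2(Q_{1/2})$ to a solution $w$ of (3.1).

The quartic part of the excess vanishes in the limit. Indeed, for every $\tau>0$, the compact embedding $W^{1,4}\subset L^4$ on $B_{1/2}$ gives $\|g\|_4^4\le\tau\|\nabla g\|_4^4+C_\tau\|g\|_2^4$. Hence, by (3.2),
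$$e_n^2\iint_{Q_{1/2}}w_n^4\le C\tau+C_\tau e_n^2,$$
so the left side tends to zero. Consequently
$$e_n^{-2}\mathcal E(\theta,\ell_n+e_nm)\longrightarrow\theta^{-2}\operatorname{avg}_{Q_\theta}|w-m|^2\le\tfrac1{64}.$$
This contradicts the choice of $h_n$. ∎

**Proposition 7.** There are $\delta_0\in(0,1)$ and $K$, depending only on $d$, with the following property. If $h$ solves $(E_{\kappa,\nu})$ on $Q_1$ with $\kappa\le\delta_0$, $\nu\le1$ and $\omega(h;Q_1)\le1$, then
$$\omega(h;Q_r)\le Kr\qquad\text{for }\sqrt\nu\le r\le1.$$

*Proof.* Take $\theta,\varepsilon_0,C_*$ from Lemma 6 with $M=M_0+1$. Take $\sigma,\delta$ from Lemma 5 with
$$\varepsilon=\min\{\varepsilon_0,\ 1/16,\ (8C_*)^{-2}\}.$$
Set $\delta_0=\min\{\delta,\varepsilon_0\}$ and $r_*=\sqrt{\nu/\delta_0}$. At any scale $r\ge r_*$, the rescaling (2.1) with $\lambda=1$ has both parameters at most $\delta_0$. Write $\Psi(r)=\omega(h;Q_r)/r$, so that
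$$\Psi(r)\le|\nabla\ell|+\mathcal E(r,\ell)^{1/4}\quad\text{for every affine }\ell. \tag{3.3}$$

We construct radii $1=r_0>r_1>\cdots$, stopping at the first one below $r_*$. Suppose $r_k\ge r_*$ and $\Psi(r_k)\le1$. Put $r_{k+1}=\sigma r_k$. Lemma 5 gives $\ell$ with $|\nabla\ell|\le M_0$ and $\mathcal E(r_{k+1},\ell)\le\varepsilon$.

*Small slope.* If $|\nabla\ell|\le\frac12$, then $\Psi(r_{k+1})\le1$ by (3.3), and we repeat the step.

*Nondegenerate slope.* If $|\nabla\ell|>\frac12$, we use Lemma 6 at all remaining steps, multiplying the radius by $\theta$ each time. After $j$ such steps the excess is at most $4^{-j}\varepsilon$. The total change of slope is at most
$$C_*\sqrt\varepsilon\sum_{j\ge0}2^{-j}\le\tfrac14.$$
By induction the slopes have modulus in $[\frac14,M]$, so Lemma 6 continues to apply.

In all cases $\Psi(r_k)\le M+1$ for every constructed radius. Given $r\in[\sqrt\nu,1]$, choose the smallest $r_k\ge r$. Then $r_k/r\le\max\{\sigma^{-1},\theta^{-1},\delta_0^{-1/2}\}$, and
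$$\Psi(r)\le(r_k/r)^{1+(d+2)/4}\,\Psi(r_k)\le K.\qquad∎$$

## 4. A Liouville theorem

**Proposition 8.** Let $d\le8$, and let $U$ be a smooth solution of
$$U_t+\Delta^2U=\operatorname{div}(|\nabla U|^2\nabla U)\quad\text{on }\mathbb R^d\times(-\infty,0].$$
If $\omega(U;P_R(z))\le K$ for all $z$ and all $R>0$, then $U$ is constant.

*Proof.* By adding dummy variables and enlarging $K$, we may assume $d=8$. Constants below depend only on $K$.

The hypotheses are invariant under $U\mapsto U(x_0+Rx,t_0+R^4t)-c$ for $t_0\le0$. An estimate proved on one fixed cylinder therefore holds, suitably rescaled, on every $P_R(z)$. We use this at each step and suppress the centres.

Put $u=\nabla U$ and $a=|u|^2I+2u\otimes u$, so that $|u|^2I\le a\le3|u|^2I$. Fix a cutoff $\zeta$ for $P_1\subset P_2$.

**Step 1: spatial derivatives.** Lemma 3(a) gives, for all balls, times and cylinders,
$$\inf_c\operatorname{avg}_{B_R}|U(\cdot,t)-c|^2\le C,\qquad\iint_{P_R}\big(|u|^4+|\nabla u|^2\big)\le CR^8. \tag{4.1}$$
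Every first derivative $w$ of $U$, in space or time, solves
$$w_t+\Delta^2w=\operatorname{div}(a\nabla w). \tag{4.2}$$
Testing with $\zeta^4w$ and using (2.3), we obtain
$$\frac d{dt}\int\zeta^4w^2+\int\zeta^4\big(|\nabla^2w|^2+|u|^2|\nabla w|^2\big)\le C\int_{B_2}w^2+C\int\zeta^2|u|^2w^2. \tag{4.3}$$
Take $w=u_k$, sum over $k$, and use (4.1). This gives
$$\iint_{P_R}\big(|\nabla^2u|^2+|u|^2|\nabla u|^2\big)\le CR^6. \tag{4.4}$$

**Step 2: an $L^6$ bound.** We use Hedberg's pointwise interpolation argument [10]. Fix a time, and let $\mathcal M$ be the Hardy–Littlewood maximal function of $\mathbf 1_{B_2}|\nabla^2u|$. Let $\eta_r$ be a standard even mollifier supported in $B_r$.

The first bound in (4.1) gives $|u*\eta_r|=|U*\nabla\eta_r|\le C/r$. Since $\eta_r$ is even, Taylor's formula gives $|u-u*\eta_r|\le Cr^2\mathcal M$ on $B_1$ for $r\le1$. Choosing $r=(1+\mathcal M(x))^{-1/3}$ at each point yields $|u|^3\le C(1+\mathcal M)$ on $B_1$. The $L^2$ maximal inequality and (4.4) now give
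$$\iint_{P_R}|u|^6\le CR^6. \tag{4.5}$$

**Step 3: the local energy.** Let $e=\frac14|u|^4+\frac12(\Delta U)^2$ and $\phi=\zeta^4$. Integration by parts gives
$$\frac d{dt}\int\phi e+\int\phi U_t^2=\int\phi_te+\int U_t\big(-|u|^2u\cdot\nabla\phi+2\nabla\phi\cdot\nabla\Delta U+\Delta\phi\,\Delta U\big).$$
Since $|\nabla\phi|+|\Delta\phi|\le C\zeta^2$, the right side is at most
$$\frac12\int\phi U_t^2+C\int_{B_2}\big(e+|u|^6+|\nabla^2u|^2\big).$$
By (4.1), (4.4) and (4.5), for all balls, times and cylinders,
$$\int_{B_R}|u(\cdot,t)|^4\le CR^4,\qquad\iint_{P_R}U_t^2\le CR^4. \tag{4.6}$$

**Step 4: $U$ is stationary.** Let $w=U_t$. By (4.6), we may apply (T3) with $V=|u(\cdot,t)|^2$ at every time. Together with (2.2), this gives
$$\int\zeta^2|u|^2w^2\le C\int|\nabla(\zeta w)|^2\le\varepsilon\int\zeta^4|\nabla^2w|^2+C_\varepsilon\int_{B_2}w^2.$$
Insert this in (4.3) with $\varepsilon$ small, integrate in time and rescale. Since $d=8$, we get
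$$\sup_{-R^4<t\le0}\int_{B_R}w^2+\iint_{P_R}|\nabla^2w|^2\le CR^{-4}\iint_{P_{2R}}w^2. \tag{4.7}$$
The right side is bounded by (4.6). Hence $w\in L^\infty_tL^2_x$ and $\nabla^2w\in L^2_{t,x}$ on $\mathbb R^8\times(-\infty,0]$.

Hölder's inequality and the Sobolev inequality $\|w\|_{L^4(\mathbb R^8)}\le C\|\nabla^2w\|_{L^2(\mathbb R^8)}$ give, for almost every $t$,
$$R^{-4}\int_{B_{2R}}w(\cdot,t)^2\le C\min\big\{R^{-4},\ \|\nabla^2w(t)\|_2^2\big\}.$$
By dominated convergence in $t$, the right side of (4.7) tends to zero as $R\to\infty$. Thus $U_t\equiv0$.

**Step 5: the stationary solution is constant.** Now (4.1), (4.4) and Hölder's inequality give
$$\int_{B_R}|u|^2\le CR^6,\qquad\int_{B_R}\big(|u|^4+|\nabla u|^2\big)\le CR^4,\qquad\int_{B_R}\big(|\nabla^2u|^2+|u|^2|\nabla u|^2\big)\le CR^2. \tag{4.8}$$
For smooth $g$ and smooth compactly supported $Z$ and $\psi$, integration by parts gives
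$$\int\Delta g\;Z\cdot\nabla g=\int\tfrac12(\operatorname{div}Z)|\nabla g|^2-\nabla Z(\nabla g,\nabla g), \tag{4.9}$$
$$\int\psi g\,\Delta^2g=\int\psi(\Delta g)^2-2\nabla^2\psi(\nabla g,\nabla g)+\tfrac12g^2\Delta^2\psi. \tag{4.10}$$

Put $f=|u|^2$. Since $u$ is a gradient, $u\cdot\nabla u_k=\frac12\partial_kf$. Test (4.2) for $w=u_k$ with $\psi u_k$ and sum over $k$. The result is
$$I_1+I_2+\frac12\int f\,\Delta^2\psi=0, \tag{4.11}$$
where
$$I_1=\sum_k\int\psi(\Delta u_k)^2-2\nabla^2\psi(\nabla u_k,\nabla u_k),$$
$$I_2=\int\psi\big(f|\nabla u|^2+\tfrac12|\nabla f|^2\big)-\tfrac14f^2\Delta\psi+(u\cdot\nabla f)(u\cdot\nabla\psi).$$

Write $r=|x|$. We use (4.11) with $\psi=r^{-5/2}$, and (4.9) with $g=u_k$ and $Z=r^{-9/2}x$. To justify this, truncate the weights on dyadic annuli near $0$ and $\infty$. Near $0$ all integrands are $O(r^{-13/2})$, which is integrable in $\mathbb R^8$. By (4.8), the absolute contribution of $\{R<r<2R\}$ to each integral is $O(R^{-1/2})$. Both bounds are uniform in the truncation, so dominated convergence applies.

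In $\mathbb R^8$,
$$|\nabla\psi|=\tfrac52r^{-7/2},\qquad\Delta\psi=-\tfrac{35}4r^{-9/2},\qquad\Delta^2\psi=\tfrac{945}{16}r^{-13/2},$$
$$\nabla^2\psi(\nabla g,\nabla g)\le\tfrac{35}4r^{-9/2}(\partial_rg)^2.$$
Identity (4.9) becomes
$$\int r^{-7/2}\Delta g\,\partial_rg=\int r^{-9/2}\big(\tfrac34|\nabla g|^2+\tfrac92(\partial_rg)^2\big)\ge\tfrac{21}4\int r^{-9/2}(\partial_rg)^2.$$
By Cauchy–Schwarz,
$$\int\psi(\Delta g)^2\ge\tfrac{441}{16}\int r^{-9/2}(\partial_rg)^2.$$
Since $\frac{441}{16}>\frac{35}2$, we have $I_1\ge0$.

Next, $f|\nabla u|^2\ge\frac14|\nabla f|^2$. With $X=|\nabla f|$ and $Y=f/r$, the integrand of $I_2$ is therefore at least
$$r^{-5/2}\big(\tfrac34X^2-\tfrac52XY+\tfrac{35}{16}Y^2\big).$$
This quadratic form has discriminant $\frac{25}4-\frac{105}{16}<0$, so $I_2\ge0$.

As $\Delta^2\psi>0$, (4.11) forces $f\equiv0$. Hence $U$ is constant. ∎

## 5. Proof of Theorem 2

**A BMO bound.** Let $z_0\in Q_{1/2}$. Apply (2.1) at $z_0$ with $r=\frac12$, $c=0$ and $\lambda\ge2$. The function $\tilde h$ is defined on $Q_1$, and
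$$\tilde\kappa\le\lambda^{-2},\qquad\tilde\nu=4\nu/\lambda^2\le1,\qquad\operatorname{avg}_{Q_1}\tilde h^4\le CN\lambda^{-2}.$$
So Proposition 7 applies for every $\lambda\ge\lambda_0(N)$. At the radius $\sqrt{\tilde\nu}$ it gives, in the original variables,
$$\omega\Big(h;\ B_{\sqrt\nu/\lambda}(x_0)\times(t_0-\nu\lambda^{-4},t_0]\Big)\le K\sqrt\nu.$$
Set $H(x,t)=\nu^{-1/2}h(\sqrt\nu\,x,\nu t)$. Then $H$ solves $(E_{\kappa,1})$ on $Q_1$, we have $\nabla H(0,0)=\nabla h(0,0)$, and
$$\omega(H;P_\rho(z))\le K\qquad\text{for all }z\in Q_{1/2},\ 0<\rho\le1/\lambda_0. \tag{5.1}$$

**Blow-up.** If the theorem fails for some $N$, there are such functions $H_n$ with $|\nabla H_n(0,0)|\to\infty$. Put $\varrho(x,t)=\max\{|x|,|t|^{1/4}\}$. Choose $z_n=(x_n,t_n)$ maximising $(\frac14-\varrho)|\nabla H_n|$ on $\overline{P_{1/4}}$, and set
$$s_n=\tfrac14-\varrho(z_n),\qquad M_n=|\nabla H_n(z_n)|.$$
Then $s_nM_n\to\infty$ and $M_n\to\infty$. On $P_{s_n/2}(z_n)$ we have $\frac14-\varrho\ge s_n/2$, and hence $|\nabla H_n|\le2M_n$.

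The functions
$$U_n(x,t)=H_n(x_n+x/M_n,\ t_n+t/M_n^4)-H_n(z_n)$$
solve $(E_{\kappa_n/M_n^2,\,1})$ on $P_{s_nM_n/2}$. They satisfy $U_n(0,0)=0$, $|\nabla U_n|\le2$ and $|\nabla U_n(0,0)|=1$.

By Lemma 4, a subsequence converges smoothly on compact subsets of $\mathbb R^d\times(-\infty,0]$ to a solution $U$ of $(E_{0,1})$ with $|\nabla U(0,0)|=1$. The bound (5.1) is invariant under this rescaling, so $\omega(U;P_R(z))\le K$ for all $z$ and $R$. This contradicts Proposition 8. ∎

## 6. Proof of Theorem 1

### Part (a)

Let $S(t)=e^{-\nu t\Delta^2}$ and $L=\max\{1,\|\nabla h_0\|_\infty\}$. A mild solution is a solution of
$$h(t)=S(t)h_0+\int_0^t\operatorname{div}S(t-s)A_1(\nabla h(s))\,ds$$
whose gradient is bounded on compact time intervals.

We have $\|\nabla^jS(t)g\|_\infty\le C_j(\nu t)^{-j/4}\|g\|_\infty$. The usual contraction argument for $\nabla h$ in $L^\infty$ therefore gives a unique local solution, with
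$$\|\nabla h(t)\|_\infty\le C_0L,\qquad\|\nabla h(t)-S(t)\nabla h_0\|_\infty\le CL^3\sqrt{t/\nu}\qquad(0\le t\le c_0\nu L^{-4}). \tag{6.1}$$
The solution continues as long as its gradient stays bounded, and $\|h(t)-h_0\|_\infty\to0$ as $t\to0$. The Duhamel iteration of Lemma 4 shows that it is smooth for $t>0$, with derivatives of positive order bounded on compact intervals of positive times.

Let $T$ be less than the lifespan, and put $M=\sup_{0\le t\le T}\|\nabla h(t)\|_\infty$. It suffices to bound $M/L$ by an absolute constant. We may assume $M>2\max\{1,C_0\}L$. Write $\varepsilon=L/M$.

Choose $(x_0,t_0)$ with $t_0\le T$ and $|\nabla h(x_0,t_0)|\ge M/2$. By (6.1), $t_0\ge c_0\nu L^{-4}$. Apply (2.1) with $\lambda=M$, $r=M\sqrt{t_0}$ and $c=h_0(x_0)$. We obtain a solution $g$ of $(E_{\kappa,\mu})$ on $\mathbb R^d\times(-1,0]$ with
$$\kappa=M^{-2}\le\varepsilon^2,\qquad\mu=\frac\nu{M^4t_0}\le\frac{\varepsilon^4}{c_0},$$
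$$|\nabla g|\le1,\qquad|\nabla g(0,0)|\ge\tfrac12,\qquad|g(x,-1)|\le\varepsilon|x|.$$

Let $\phi=e^{-\sqrt{1+|x|^2}}$, so that $|\nabla^j\phi|\le C_j\phi$, and put $Y(t)=\int\phi g^2$. By (4.10) and $|\nabla g|\le1$,
$$\int\phi g\,\Delta^2g\ge-C(1+Y).$$
Also $|A_\kappa(\nabla g)|\le|\nabla g|^2+\kappa$. Testing the equation with $\phi g$ gives
$$\tfrac12Y'\le C\mu(1+Y)-\int\phi|\nabla g|^4+C\kappa+C\int\phi|g|\big(|\nabla g|^2+\kappa\big)\le CY+C\varepsilon^2.$$
Since $Y(-1)\le C\varepsilon^2$, we get $Y\le C\varepsilon^2$ on $[-1,0]$. Together with $|\nabla g|\le1$, this implies $|g|\le C$ on $Q_1$. Hence $\iint_{Q_1}g^4\le C\varepsilon^2$.

Let $C_2\ge1$ be the constant of Theorem 2 for $N=1$, and fix $s=1/(4C_2)$. The function $\tilde g(x,t)=s^{-2}g(sx,t)$ solves $(E_{\kappa/s^2,\ \mu/s^4})$, and
$$\iint_{Q_1}\tilde g^4\le Cs^{-8-d}\varepsilon^2.$$
If $\varepsilon$ were below a suitable absolute constant, Theorem 2 would apply to $\tilde g$ with $N=1$. It would give $|\nabla g(0,0)|\le sC_2=\frac14$, a contradiction.

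Thus $M\le CL$. This proves the estimate and global existence.

### Part (b)

First let $h_0$ be Lipschitz and periodic. The solution from (a) is periodic by uniqueness. Its mean is conserved, and we may take it to be zero. We claim that
$$\|\nabla h(t)\|_\infty\le C(1+t^{-1/2}). \tag{6.2}$$

Put $y=\|h\|_2^2$. Testing (1.1) with $h$ gives $y'+\|\nabla h\|_4^4\le C$. By the Hölder and Poincaré inequalities, $y^2\le C\|h\|_4^4\le C\|\nabla h\|_4^4$. Hence $y'+cy^2\le C$, and so $y(t)\le C(1+1/t)$.

Fix $t>0$ and let $\lambda^2=\max\{1,\nu,2/t\}$. Then $t-\lambda^{-2}\ge t/2$, and
$$\int_{t-\lambda^{-2}}^t\|h(s)\|_4^4\,ds\le C\big(y(t-\lambda^{-2})+1\big)\le C\lambda^2.$$
Apply (2.1) at any point $(x_0,t)$ with this $\lambda$, $r=1$ and $c=0$. Both parameters are at most $1$, and $\iint_{Q_1}\tilde h^4\le C$. Theorem 2 gives
$$\|\nabla h(t)\|_\infty\le C\max\{1,\sqrt\nu,t^{-1/2}\}. \tag{6.3}$$
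This proves (6.2) unless both $\nu>2$ and $\nu t>2$.

In that remaining case, consider $g(x,s)=\nu^{-1/2}h(x,s/\nu)$, which solves $(E_{1/\nu,1})$. By (6.3), $|\nabla g|\le C$ for $s\ge1$. By Lemma 4, $|\nabla^2g|\le C$ for $s\ge2$. Moreover,
$$\tfrac12\tfrac d{ds}\|g\|_2^2\le-\|\Delta g\|_2^2+\tfrac12\|\nabla g\|_2^2\le-\tfrac12\|g\|_2^2.$$
Interpolation gives $\|\nabla g(s)\|_\infty\le Ce^{-cs}\le Cs^{-1/2}$ for $s\ge2$. Thus $\|\nabla h(t)\|_\infty\le Ct^{-1/2}$, and (6.2) is proved.

By (2.4), the difference $v$ of two smooth periodic solutions satisfies
$$\tfrac12\tfrac d{dt}\|v\|_2^2\le\|\nabla v\|_2^2-\nu\|\Delta v\|_2^2\le\frac1{4\nu}\|v\|_2^2.$$
This gives uniqueness and continuous dependence in the stated class.

Given $h_0\in L^2$, approximate it by smooth data. The corresponding solutions converge in $C([0,T];L^2)$ for every $T$. By (6.2) and rescaled versions of Lemma 4, they also converge smoothly on compact intervals of positive times. The limit is the required solution, and it satisfies (6.2). Combining (6.2) with part (a) finishes the proof. ∎

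By uniqueness, this solution extends the local $H^{d/2}$ solution of [12, Theorem 1.1]. That solution is therefore global for $d\le8$.

## 7. Sharpness

The examples below depend only on $x_1$, so they are global solutions in every dimension.

**Proposition 9.** Let $d\ge1$.

(a) There is $c>0$ such that, for every $L\ge1$ and $t>0$, some $\nu\in(0,1]$ and some smooth periodic $h_0$ with $\|\nabla h_0\|_\infty\le L$ give
$$\|\nabla h(t)\|_\infty\ge c\big(1+\min\{L,t^{-1/2}\}\big).$$

(b) There is $\gamma>1$ such that, for every $L\ge1$ and $\nu>0$, some smooth periodic $h_0$ with $\|\nabla h_0\|_\infty=L$ gives $\sup_t\|\nabla h(t)\|_\infty>\gamma L$. In particular, (1.2) fails for every choice of $\alpha_d$.

*Proof.* (a) As in [12, Proposition 5.1], mollify a sawtooth with slopes $\pm1$ at scale $\sqrt\nu$. Then $\|\nabla h_0\|_\infty\le1$ and $E(h_0)\le C\sqrt\nu$. Since the energy decreases, $\|\nabla h(t)\|_\infty\ge\frac12$ for all $t$ when $\nu$ is small.

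Put $b=\min\{L,c_1t^{-1/2}\}$, where $c_1>0$ is a small constant. If $b\le1$, the sawtooth suffices. Otherwise take $\nu=1$ and $h_0=b\sin x_1$. Then $E(h_0)\le Cb^4$, and the energy identity gives
$$\|h(t)-h_0\|_2\le\sqrt{tE(h_0)}\le Cc_1b\le\tfrac12\|h_0\|_2.$$
Poincaré's inequality yields $\|\nabla h(t)\|_\infty\ge cb$.

(b) We use the mechanism of [12, Theorem 1.3] at amplitude $L$. Let $k$ be the inverse Fourier transform of $e^{-\xi^4}$ on $\mathbb R$. Since $\int k=1$ and $\int x^2k=0$, the even function $k$ changes sign, and $\|k\|_1>1$.

Approximate $\operatorname{sgn}k$ by a smooth compactly supported function bounded by $1$, and correct its integral to zero far from the origin. After normalising and integrating, we obtain $\varphi\in C_c^\infty(\mathbb R)$ with $\|\varphi'\|_\infty=1$ and $\int k\varphi'>1$. Fix $\gamma$ with $1<\gamma<\int k\varphi'$.

For small $\rho$, let $h_0=L\rho\,\varphi(x_1/\rho)$ on $|x_1|\le\pi$, extended periodically. At time $t_\rho=\rho^4/\nu$, the one-dimensional kernel of $S(t_\rho)$ is $\rho^{-1}k(\cdot/\rho)$. By (6.1), the nonlinear contribution to the gradient at that time is $O(L^3\rho^2/\nu)$. Hence
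$$\partial_1h(0,t_\rho)\longrightarrow L\int k\varphi'>\gamma L\qquad(\rho\to0).$$
Taking $L\ge\alpha_d$ contradicts (1.2). ∎
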